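\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}

\newtheorem{thm}{Theorem}

\begin{document}

\title{A short proof of Shakan's gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shakan proved that every $A \subset \mathbb{F}_p$ with at least two elements has a dilate which misses at least $2p/|A| - 2$ consecutive residues. We give a short proof by summing one polynomial over $\mathbb{F}_p^2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a nonempty set $A \subset \mathbb{F}_p$. Write $g(A)$ for the length of the longest run of consecutive residues lying outside $A$, and write $d \cdot A = \{da : a \in A\}$ for the dilate of $A$ by $d \in \mathbb{F}_p^{\times}$. The complement of $A$ splits into at most $|A|$ runs, so $g(A) \geq p/|A| - 1$. Shakan \cite{Sh} showed that a suitable dilation gains a factor of two over this estimate.

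\begin{thm}[Shakan]\label{main}
For every prime $p$ and every $A \subset \mathbb{F}_p$ with at least two elements,
$$\max_{d \in \mathbb{F}_p^{\times}} g(d \cdot A) \geq \frac{2p}{|A|} - 2.$$
\end{thm}

The only earlier proof we know of is the one in \cite{Sh}, which follows R\'edei's method \cite{Re}; see \cite{DSW} for a related argument. It extracts a lacunary polynomial from the Combinatorial Nullstellensatz, bounds the degree of a Wronskian, and treats separately the case where the Wronskian vanishes. A rounding argument then removes a loss of $1/|A|$.

Our proof needs none of these steps. It rests on the observation that a longest arithmetic progression outside $A$ runs into $A$ at both ends, and is determined by the two elements it runs into. This lets us write down a polynomial which is nonzero at exactly one point of $\mathbb{F}_p^2$. Such a polynomial has degree at least $2p-2$, and that inequality is exactly Theorem~\ref{main}.

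The device of isolating one point is classical. Brouwer and Schrijver \cite{BS} used it to bound the size of an affine blocking set, a result obtained independently by Jamison \cite{Ja}. We verify the degree bound by the summation familiar from the Chevalley--Warning theorem. What we add is the use of the two ends of a longest progression.

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m = 1 + \max_{d \neq 0} g(d \cdot A)$. A gap has at most $p - |A| \leq p-2$ elements, so $1 \leq m < p$.

Every $m$-term progression with difference $d \neq 0$ meets $A$, since otherwise $d^{-1} \cdot A$ would miss $m$ consecutive residues. Applying this to the progressions starting at $t$ and at $t+d$, we see that for all $d \in \mathbb{F}_p^{\times}$ and $t \in \mathbb{F}_p$,
\begin{equation}\label{ends}
t + jd \notin A \ \text{ for all } 0 < j < m \quad \Longrightarrow \quad t \in A \ \text{ and } \ t + md \in A.
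\end{equation}
Dilating and translating $A$ changes neither $|A|$ nor $m$, so we may assume that $1, \ldots, m-1 \notin A$. Then $0$ and $m$ are distinct elements of $A$, by \eqref{ends}. Define
$$w(d,t) = d \cdot \prod_{\substack{a \in A \\ 0 < j < m}} (t + jd - a) \cdot \prod_{a \in A \setminus \{0\}} (t - a) \cdot \prod_{a \in A \setminus \{0,m\}} (t + md - a).$$

No factor vanishes at $(d,t) = (1,0)$. Conversely, suppose $w(d,t) \neq 0$. Then $d \neq 0$, and the first product together with \eqref{ends} shows that $t$ and $t + md$ lie in $A$. The second product now forces $t = 0$. The third forces $md \in \{0,m\}$, and as $m$ and $d$ are nonzero in $\mathbb{F}_p$, this means $d = 1$. Hence
\begin{equation}\label{sum}
\sum_{d,t \in \mathbb{F}_p} w(d,t) = w(1,0) \neq 0.
\end{equation}

On the other hand, $\sum_{x \in \mathbb{F}_p} x^i = 0$ for $0 \leq i < p-1$. (For $i = 0$ we are adding $p$ ones. For $i>0$ there is a $c \in \mathbb{F}_p^{\times}$ with $c^i \neq 1$, and replacing $x$ by $cx$ shows that the sum equals $c^i$ times itself.) In a monomial $d^i t^k$ of degree less than $2p-2$, one of the exponents is less than $p-1$, so the monomial sums to zero over $\mathbb{F}_p^2$. Therefore \eqref{sum} gives
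\begin{align*}
2p - 2 \leq \deg w &= 1 + (m-1)|A| + (|A| - 1) + (|A| - 2) \\
&= (m+1)|A| - 2,
\end{align*}
which rearranges to $m - 1 \geq 2p/|A| - 2$.
\end{proof}

We close by relating the proof to earlier work on blocking sets. Let $S$ consist of the grid $\{0, \ldots, m-1\} \times A$ and the points at infinity of the two axes, so that $S$ meets every line of the projective plane. Blokhuis and Brouwer \cite{BB} deduced from \cite{BS, Ja} that if a point of such a set lies on a tangent, meaning a line with no other point of $S$, then it lies on at least $2p + 1 - |S|$ tangents. In this language, \eqref{ends} supplies a bound in the opposite direction: the origin lies on at most $|A| - 1$ tangents. This step uses that $\{0, \ldots, m-1\}$ is an interval. The argument of \cite{Sh} does not, and so it also applies to grids $B \times A$ with $B$ any proper subset of $\mathbb{F}_p$, a generality which Theorem~\ref{main} does not require.

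\end{document}
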